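# Microscopic Theory of Synchronization in Purely Repulsive Self-Navigating Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homing active Brownian particles (HABPs) steer towards individual targets and interact by repulsion alone. Casiulis and Levine found numerically that they orbit their targets in synchrony, and proposed an XY analogy with undetermined coefficients. We derive this synchronization from the equations of motion. Assuming molecular chaos, we obtain a kinetic equation with no free parameter, and show that it is a gradient flow whose energy counts pairs of linked orbits. We prove that it has a continuous ordering transition at a noise level independent of the box size, and we compute its stiffness. For orbits much larger than the periodic box, we remove the closure assumption. There we prove that the synchronized state is stable for every particle number, density and finite Péclet number, and that weakly repulsive particles follow an explicit ferromagnetic XY model.

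## I. Introduction

Flocking and synchronization are usually modelled by a rule that aligns neighbors [1,2], but several systems order without one. Self-aligning particles, which turn towards their own velocity [3], have been treated by kinetic theory with numerically computed collisions [4], and analytically in the crystal phase [5]. Order also appears among particles that turn away from each other [6], and among deterministic chiral disks [7].

HABPs [8] are a puzzling case, because their torque depends neither on their neighbors nor on the forces they feel. Casiulis and Levine [9] nevertheless observed two counter-rotating, synchronized flocks. They compared colliding orbits to driven pendula, and wrote a Landau free energy on symmetry grounds. To our knowledge, neither the sign nor the strength of the coupling has been derived since.

In this paper, we derive both. First, we show that collisions reduce phase differences, and we obtain the growth rate and the critical noise. Second, we identify the XY model behind the analogy of Ref. [9] and prove that it orders. Third, we prove synchronization directly from the many-body equations in a limit of slow homing.

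Sections III–V concern the geometry of Ref. [9]. They rest on a leading-order kinetic derivation that assumes molecular chaos. Section VI uses no closure, but requires orbits that wrap around the box. Detailed calculations and proofs are in the appendices.

## II. Model

We consider $N$ disks of diameter $a$ in a periodic square of side $L$, with positions $\mathbf r_i$, headings $\theta_i$ and fixed targets $\mathbf X_i$:

$$
\dot{\mathbf r}_i=v_0\hat e(\theta_i)+\mathbf F_i+\sqrt{2D_0}\,\boldsymbol\eta_i,\qquad
\dot\theta_i=\omega_r(\theta_{i,T}-\theta_i)+\sqrt{2D_r}\,\xi_i. \tag{1}
$$

Here $\hat e(\theta)=(\cos\theta,\sin\theta)$, and $\theta_{i,T}$ is the direction of the target, with $\theta_{i,T}-\theta_i$ taken in $(-\pi,\pi)$. The noises are independent unit white noises. The force is $\mathbf F_i=-\nabla_iU$, where $U$ sums a radial pair potential $u$ of range $a$. A particle that touches its target is replaced, which does not happen on the orbits studied here.

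As in Ref. [9], $\phi$ is the packing fraction, $\Omega_r=\omega_ra/v_0$, $Pe=v_0a/D_0$ and $Pe_r=v_0/(aD_r)$.

Write $\mathbf x=\mathbf r-\mathbf X$ and $\hat n(\theta)=\hat e(\theta+\pi/2)$. An isolated particle has two stable orbits, of chirality $\chi=\pm1$:

$$
\mathbf x=-\chi R_0\,\hat n(\theta),\qquad \dot\theta=\chi\nu,\qquad \nu=\frac{\pi\omega_r}{2},\qquad R_0=\frac{v_0}{\nu}.
$$

Synchronization is measured by $\sigma=N^{-1}\sum_\chi\big|\sum_{i:\chi_i=\chi}\hat e(\theta_i)\big|$.

Our starting point is the corrected heading

$$
\Theta=\theta-\chi\frac{\omega_r}{v_0}\big(|\mathbf x|-R_0\big). \tag{2}
$$

To leading order near an orbit, it obeys (App. A)

$$
\dot\Theta=\chi\nu+\frac{\omega_r}{v_0}\,\hat n(\Theta)\cdot\mathbf F+\sqrt{2D}\,\xi,\qquad D=D_r+\frac{\omega_r^2}{v_0^2}D_0. \tag{3}
$$

A particle pushed inwards travels for a while on a shorter circle, and keeps the phase it gains. Orbit flexibility plays a similar role in models of cilia [10]. The force term in Eq. (3) is that of a self-aligning particle [3], so homing generates self-alignment over a length $v_0/\omega_r$.

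## III. Collective synchronization

Consider two particles of the same chirality, with $\Delta=\Theta_1-\Theta_2\in(-\pi,\pi)$. If $|\Delta|\gg a/R_0$, their headings are effectively constant during a collision. Without noise, their separation obeys $\dot{\mathbf q}=\mathbf g+2\mathbf F$, where $\mathbf g=v_0(\hat e_1-\hat e_2)$ and $\mathbf F=-\nabla u(\mathbf q)$.

The potential vanishes before and after the collision, so $\int\mathbf F\cdot\dot{\mathbf q}\,dt=0$. Hence

$$
\mathbf g\cdot\int\mathbf F\,dt=-2\int|\mathbf F|^2dt. \tag{4}
$$

By Eq. (3), $\Delta$ changes by $(\omega_r/v_0)(\hat n_1+\hat n_2)\cdot\int\mathbf F\,dt$. Since $\hat n_1+\hat n_2=\cot(\Delta/2)\,\mathbf g/v_0$,

$$
\Delta_{\rm after}-\Delta_{\rm before}=-\frac{2\omega_r}{v_0^2}\cot\frac\Delta2\int|\mathbf F|^2dt. \tag{5}
$$

*Every such collision reduces the phase difference*, whatever the potential and the impact parameter.

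We now take $a/R_0\ll\phi\ll1$ and $D\lesssim\phi\omega_r$. Collisions are then binary, and many occur per revolution. We assume molecular chaos, meaning that particles are uncorrelated before they meet. We also take the targets of each chirality to be uniformly distributed, with number density $\rho_\chi$ and packing fraction $\phi_\chi$.

A unit density of partners with relative propulsion velocity $\mathbf g$ exerts a mean force $-c\,\mathbf g$. This is the familiar collisional drag of active and driven colloids [11,12]. For hard disks, $c=\pi a^2/4$ when $Pe\gg1$, and $c=\pi a^2/2$ when $Pe\ll1$ (App. B).

Let $f(\mathbf X,\Phi,t)$ be the probability density of $\Phi=\Theta-\chi\nu t$ among particles of chirality $\chi$ whose target is at $\mathbf X$. Averaging over one revolution gives (App. B)

$$
\partial_tf=D\,\partial_\Phi^2f-K\,\partial_\Phi\Big[f\int d\Phi'\,\sin(\Phi'-\Phi)\,\bar f_{s(\Phi-\Phi')}(\mathbf X,\Phi')\Big]. \tag{6}
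$$

Here $\bar f_s$ is the average of $f$ over the circle of radius $s$ around $\mathbf X$, and

$$
s(\Delta)=2R_0\Big|\sin\frac\Delta2\Big|,\qquad K=c\rho_\chi\omega_r. \tag{7}
$$

For ballistic hard disks, the coupling is simply $K=\phi_\chi\omega_r$. The opposite chirality drops out of Eq. (6), even in inhomogeneous states, so the two flocks order independently.

For homogeneous states, Eq. (6) is the noisy Kuramoto equation [2]. The moments $f_m=\int e^{im\Phi}f\,d\Phi$ obey

$$
\dot f_m=\frac{Km}{2}\big(f_1f_{m-1}-f_1^*f_{m+1}\big)-Dm^2f_m.
$$

At $D=0$, the Ott–Antonsen family $f_m=f_1^m$ [13] is invariant, and on it $\sigma=|f_1|$ satisfies

$$
\dot\sigma=\frac K2\,\sigma(1-\sigma^2). \tag{8}
$$

This is the law fitted in Ref. [9]. Its time constant is now fixed: $\tau=1/K=2/(\phi\omega_r)$ for equal chiral populations.

Families with different $\omega_r$ decouple in homogeneous states, because their mutual torque oscillates. This agrees with the bidisperse simulations of Ref. [9].

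## IV. Effect of noise

A perturbation $e^{i\mathbf k\cdot\mathbf X+im\Phi}$ of the incoherent state $f=1/2\pi$, with $m\ge1$, grows at the rate (App. B)

$$
\lambda_m(k)=\frac{Km}{2}B_m(k)-Dm^2,\qquad B_m(k)=J_{m-1}^2(kR_0)-J_{m+1}^2(kR_0), \tag{9}
$$

where $J_n$ are Bessel functions. We have $B_m(k)\le1$, with equality only for $m=1$ and $k=0$. The instability therefore sets in at $D=K/2$. For equal chiral populations, and one kind of noise at a time, the thresholds are

$$
\frac1{Pe_r^{\,c}}=\frac{\phi\,\Omega_r}{4},\qquad \frac1{Pe^{\,c}}=\frac{\phi}{2\,\Omega_r}. \tag{10}
$$

The second formula uses the low-$Pe$ value of $c$, since $Pe^{\,c}\ll1$ in our regime. Reference [9] estimated the scales $\Omega_r$ and $1/\Omega_r$ from single-particle arguments. Equation (10) supplies the prefactors and the missing factor of density.

Below threshold, Eq. (6) has the homogeneous stationary solutions

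$$
f\propto e^{(K\sigma/D)\cos(\Phi-\Phi_0)},\qquad \sigma=\frac{I_1(K\sigma/D)}{I_0(K\sigma/D)}, \tag{11}
$$

where $I_n$ are modified Bessel functions. This is the mean-field XY curve on which the data of Ref. [9] collapse.

The video captions of Ref. [9] quote two noisy runs at $\phi=0.2$ and $\Omega_r=0.02$, both with $\sigma\approx0.8$. For $1/Pe_r=5\times10^{-4}$ and equal populations, we get $K/D=4$ and $\sigma\approx0.83$, with no fit. For $1/Pe=0.2$ we get $\sigma\gtrsim0.98$, which is too high. We have not resolved this discrepancy. Both runs are close to jamming, so neither is a clean test of a dilute theory.

## V. Effective model

Equation (6) has an equilibrium structure. Define

$$
\mathcal V(\mathbf X,\Phi)=\frac{K}{2\pi R_0^2}\int d\Phi'\int_{|\mathbf Y|<s(\Phi-\Phi')}d^2Y\,f(\mathbf X+\mathbf Y,\Phi'). \tag{12}
$$

Since $\partial_\Phi(\pi s^2)=2\pi R_0^2\sin(\Phi-\Phi')$, the drift in Eq. (6) is $-\partial_\Phi\mathcal V$. The kernel in Eq. (12) is symmetric. The free energy

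$$
\mathcal F=D\Big\langle\int f\ln(2\pi f)\,d\Phi\Big\rangle_{\mathbf X}+E,\qquad E=\frac12\Big\langle\int f\,\mathcal V\,d\Phi\Big\rangle_{\mathbf X}, \tag{13}
$$

where brackets average over the box, therefore satisfies

$$
\dot{\mathcal F}=-\Big\langle\int f\,\big[\partial_\Phi(D\ln f+\mathcal V)\big]^2d\Phi\Big\rangle_{\mathbf X}\le0.
$$

Equation (13) is the mean-field free energy per particle, at temperature $D$, of the off-lattice XY model

$$
\mathcal H=\frac{c\,\omega_r}{2\pi R_0^2}\sum_{i<j}\mathbb 1\big[\,s(\Phi_i-\Phi_j)>|\mathbf X_i-\mathbf X_j|\,\big]. \tag{14}
$$

This energy has a geometric meaning. The separation of two co-rotating particles is $\mathbf X_i-\mathbf X_j$ plus a rotating vector of length $s$. It winds around the origin exactly when $s>|\mathbf X_i-\mathbf X_j|$. Thus $\mathcal H$ *counts the pairs of linked trajectories*, and repulsion acts to unlink them.

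**Theorem 1.** *For every $L$ and $D>0$, $\mathcal F$ has minimizers.*

*(i) If $D\ge K/2$, the only minimizer is $f=1/2\pi$.*

*(ii) If $D<K/2$, every minimizer is a strictly decreasing function of the angular distance to an angle $\Phi_0$ that is the same at all $\mathbf X$. Its global order $\sigma$ is positive, tends to zero as $D\uparrow K/2$, and obeys, uniformly in $L$,*

$$
\sigma\ge1-\frac DK\ln\frac{9K}{D}. \tag{15}
$$

The proof is in App. C. Equation (6) describes the limit $\rho_\chi R_0^2\to\infty$ at fixed $L/R_0$, so the theorem does not assert long-range order as $L\to\infty$ at fixed $R_0$.

We can also compute the gradient terms. At $D=0$, Eq. (9) gives $\lambda_1\simeq(K/2)(1-k^2R_0^2/2)$. Near the incoherent state, the gradient coefficient of Ref. [9] is thus $C=R_0^2/2$.

The ordered state behaves differently. Twist Eq. (11) by setting $\Phi_0=\mathbf Q\cdot\mathbf X$, which puts harmonic $m$ at wavevector $m\mathbf Q$. In the Fourier form of the energy, Eq. (B2), only $B_1\simeq1-Q^2R_0^2/2$ and $B_2\simeq Q^2R_0^2$ contribute at order $Q^2$. Using $|f_2|=I_2/I_0=1-2D/K$, we find that $\mathcal F$ rises by $\Upsilon Q^2/2$, with

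$$
\Upsilon=\frac{KR_0^2}{2}\Big[\sigma^2-\Big(1-\frac{2D}{K}\Big)^2\Big]\simeq\frac32DR_0^2\quad\text{for }D\ll K. \tag{16}
$$

Unlike that of the usual XY model, this stiffness vanishes at zero noise. Indeed, any phase field with $|\nabla\Phi|<1/R_0$ has no linked pairs and is a ground state. At this order, nothing smooths textures on scales beyond $R_0$. This suggests why large noiseless systems in Ref. [9] retain defects and a correlation length of a few $R_0$.

## VI. Beyond molecular chaos

We now fix $N\ge2$, $L>2a$, $v_0$ and $D_0>0$, and let $\omega_r\to0$ with $D_r/\omega_r$ fixed. The targets are arbitrary. The potential $u\not\equiv0$ is any radial Lipschitz function of range $a$, which includes the harmonic repulsion of Ref. [9].

Each particle homes on its own target in unwrapped coordinates, rather than on the nearest periodic image. The two conventions agree for orbits that fit in the box. Here $R_0\gg L$, so they differ, and only the first has orbits.

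In this limit, positions mix in the box before the headings change. The variables $(\mathbf x_i/R_0,\theta_i)$ then follow averaged equations, derived in App. D.

**Theorem 2.** *Let $D_r=0$. The motion in which all particles share one chirality and one heading is an exponentially stable periodic orbit of the averaged equations. Relative perturbations decay with exponents given by*

$$
\lambda^3+\omega_r\lambda^2+\nu^2\lambda+(1-\gamma)\,\omega_r\nu^2=0, \tag{17}
$$

*where $\gamma\in(0,1)$ is the equilibrium mobility of relative motion, in units of the free mobility. For initial values of $(\mathbf x_i/R_0,\theta_i)$ in a neighborhood of this orbit, solutions of Eq. (1) satisfy*

$$
\lim_{S\to\infty}\ \lim_{\omega_r\to0}\ \sigma(S/\omega_r)=1,
$$

*where the inner limit is in probability.*

Neither the density nor the interaction needs to be small. In a dilute gas, $1-\gamma$ is the fractional drag $c\rho_\chi$. The slow root $\lambda\simeq-(1-\gamma)\omega_r$ then reproduces the rate $K$ of Eq. (7).

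For weak repulsion, we can treat arbitrary initial phases and rotational noise. Let $u_{\mathbf k}=L^{-2}\int u(\mathbf q)\,e^{-i\mathbf k\cdot\mathbf q}d^2q$ for $\mathbf k\in(2\pi/L)\mathbb Z^2$, and let $\langle\cdot\rangle_\alpha$ be the uniform average over an angle $\alpha$.

**Theorem 3.** *Use the potential $\epsilon u$, set $D_r=\epsilon^2\omega_rT$, and start each particle on its orbit, with any phase and chirality. Let $\omega_r\to0$ and then $\epsilon\to0$. On bounded intervals of $t'=\epsilon^2\omega_rt$, the phases $\theta_i-\chi_i\nu t$ converge in law to the solution of*

$$
d\Phi_i=-\partial_{\Phi_i}H\,dt'+\sqrt{2T}\,dW_i, \tag{18}
$$

*with independent Brownian motions $W_i$. The energy $H$ is a sum over pairs, and a pair of equal chirality contributes*

$$
h(\Delta)=\frac1{v_0^2}\sum_{\mathbf k\ne0}k^2u_{\mathbf k}^2\,\Big\langle\ln\big[1+A(1-\cos\Delta)\big]\Big\rangle_\alpha,\qquad A=\frac{v_0^2\cos^2\alpha}{2D_0^2k^2}. \tag{19}
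$$

*Every ground state of $H$ has $\sigma=1$. If all particles share one chirality, then:*

*(i) At $T=0$, Eq. (18) gives $\sigma\to1$ for almost all initial phases.*

*(ii) Let $\kappa_1=-\pi^{-1}\int_0^{2\pi}h(\Delta)\cos\Delta\,d\Delta$, and let $N\to\infty$ at fixed $T/N>0$ in the stationary state of Eq. (18). In probability, $\sigma$ tends to zero if $T\ge N\kappa_1/2$, and stays bounded away from zero otherwise.*

The proof is in App. E. As $D_0\to0$, $h'(\Delta)$ tends to $\cot(\Delta/2)\,(v_0L)^{-2}\int|\nabla u|^2$. This is Eq. (5) averaged over uniformly distributed impact parameters, as molecular chaos predicts.

## VII. Conclusions

Homing converts radial pushes into lasting phase shifts, and the energy balance of a collision fixes their sign. Kinetic theory then gives the coupling, the noise thresholds and an effective energy that counts linked orbits, with no fitted parameter. For orbits much larger than the box, we proved synchronization without a closure.

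A proof of Eq. (6) for orbits that fit in the box remains open. Lanes, walls and the loss of order at $R_0\sim a$ also lie outside our treatment. Equations (8), (10) and (16) can be tested directly in dilute simulations.

## Appendix A: Single-particle dynamics

Write $\mathbf x=|\mathbf x|\hat e(\alpha)$, so that $\theta_T=\alpha+\pi$, and set $\theta_T-\theta=\chi(\pi/2+\delta)$. Without noise, Eq. (1) becomes

$$
\frac{d|\mathbf x|}{dt}=v_0\sin\delta+\mathbf F\cdot\hat e(\alpha),\qquad \dot\theta=\chi(\nu+\omega_r\delta),
$$

$$
\dot\delta=\frac{v_0\cos\delta+\chi\,\mathbf F\cdot\hat n(\alpha)}{|\mathbf x|}-\nu-\omega_r\delta .
$$

At $\mathbf F=0$, linearizing about the orbit gives $\ddot\delta+\omega_r\dot\delta+\nu^2\delta=0$. The orbit is therefore exponentially stable.

Differentiating Eq. (2) gives the exact identity

$$
\dot\Theta=\chi\nu+\chi\omega_r(\delta-\sin\delta)-\chi\frac{\omega_r}{v_0}\,\mathbf F\cdot\hat e(\alpha). \tag{A1}
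$$

The second term is cubic in $\delta$, and $\hat e(\alpha)=-\chi\hat n(\theta)+O(\delta)$.

Noise adds $\sqrt{2D_r}\,\xi-\chi(\omega_r/v_0)\sqrt{2D_0}\,\hat e(\alpha)\cdot\boldsymbol\eta$, which is a white noise of strength $2D$. It also adds the Itô drift $-\chi\omega_rD_0/(v_0|\mathbf x|)$. At leading order this drift is a constant, which we absorb into $\nu$. Equation (3) follows.

## Appendix B: Kinetic equation

### 1. Drag

Partners with impact parameter $y$ arrive at the rate $|\mathbf g|\,dy$ per unit density. Transverse displacements cancel between $y$ and $-y$. Equation (4) then gives

$$
c=\frac{2}{|\mathbf g|}\int dy\int|\mathbf F|^2dt .
$$

For ballistic hard disks, let $\beta$ be the angle between $\mathbf q$ and $-\mathbf g$. During contact, $|\mathbf F|=|\mathbf g|\cos\beta/2$ and $a\dot\beta=|\mathbf g|\sin\beta$. The angle runs from $\arcsin(|y|/a)$ to $\pi/2$. Exchanging the integrals,

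$$
c=\frac2{|\mathbf g|}\int_0^{\pi/2}2a\sin\beta\;\frac{|\mathbf g|^2\cos^2\beta}{4}\;\frac{a\,d\beta}{|\mathbf g|\sin\beta}=\frac{\pi a^2}{4}.
$$

For $Pe\ll1$, the pair distribution $G$ is harmonic to first order in $\mathbf g$. The flux $\mathbf gG-2D_0\nabla G$ has no normal component at contact, so $G=1-a^2\,\mathbf g\cdot\mathbf q/(2D_0q^2)$. The contact force is $D_0a\oint G\,\hat q\,d\beta=-(\pi a^2/2)\,\mathbf g$.

### 2. Average over a revolution

By Eq. (3), a unit density of partners with heading $\theta'$ adds $c\,\omega_r\sin(\theta'-\theta)$ to $\dot\Phi$. Individual kicks are $O(\Omega_r)$ and occur at a rate $O(\phi v_0/a)$. They add a diffusivity $O(K\Omega_r)$, which we neglect.

A partner of chirality $\chi'$ at the same position has its target at

$$
\mathbf X'=\mathbf X-\chi R_0\hat n(\theta)+\chi'R_0\hat n(\theta'). \tag{B1}
$$

Phases change by $O(\phi)$ per revolution, so we average over a revolution at fixed $\Phi$ and $\Phi'$.

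If $\chi'=\chi$, then $\mathbf X'-\mathbf X$ has length $s(\Phi-\Phi')$ and rotates uniformly. This gives the circular average in Eq. (6).

If $\chi'=-\chi$, write $\theta=\bar\theta+\beta$ and $\theta'=\bar\theta-\beta$, where $\bar\theta$ is constant and $\dot\beta=\chi\nu$. Then $\mathbf X'-\mathbf X=-2\chi R_0\cos\beta\,\hat n(\bar\theta)$ is even in $\beta$, while $\sin(\theta'-\theta)$ is odd. The average vanishes.

### 3. Fourier form

The circular average multiplies $e^{i\mathbf k\cdot\mathbf X}$ by $J_0(ks)$. By the addition theorem, $J_0(ks(\Delta))=\sum_nJ_n^2(kR_0)e^{in\Delta}$.

A component $e^{i\mathbf k\cdot\mathbf X+im\Phi}/2\pi$ of $f$ therefore creates the drift $(iK/2)B_m(k)\,e^{i\mathbf k\cdot\mathbf X+im\Phi}$, which gives Eq. (9). The corresponding potential is $\mathcal V=-(K/2m)B_m(k)\,e^{i\mathbf k\cdot\mathbf X+im\Phi}$. The uniform component gives $\mathcal V=K$.

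Writing $f_m(\mathbf X)=\sum_{\mathbf k}f_{m,\mathbf k}e^{i\mathbf k\cdot\mathbf X}$, we obtain

$$
E=\frac K2-\frac K2\sum_{m\ge1}\sum_{\mathbf k}\frac{B_m(k)}{m}\,|f_{m,\mathbf k}|^2. \tag{B2}
$$

## Appendix C: Proof of Theorem 1

*Existence.* Sets of bounded entropy are weakly compact in $L^1$. On them the entropy is lower semicontinuous, and $E$ is continuous because its kernel is bounded. Minimizers therefore exist. They satisfy the Euler–Lagrange equation $f=e^{-\mathcal V/D}/Z(\mathbf X)$, so they are continuous and positive.

*Part (i).* We adapt to inhomogeneous states an argument of Mun and Rosenzweig [14]. The Lebedev–Milin inequality [15] states that, for real $\varphi=\sum_m\varphi_me^{-im\Phi}$ with zero mean,

$$
\ln\int e^{\varphi}\frac{d\Phi}{2\pi}\le\sum_{m\ge1}m|\varphi_m|^2.
$$

Jensen's inequality gives $\int f\ln(2\pi f)\ge\int f\varphi-\ln\int e^\varphi\,d\Phi/2\pi$. Choose $\varphi_m=f_m/|m|$ up to a cutoff, then remove the cutoff. This yields $\int f\ln(2\pi f)\ge\sum_{m\ge1}|f_m|^2/m$ at each $\mathbf X$. With Eq. (B2),

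$$
\mathcal F-\frac K2\ge\sum_{m\ge1}\sum_{\mathbf k}\frac{D-KB_m(k)/2}{m}\,|f_{m,\mathbf k}|^2. \tag{C1}
$$

For $D\ge K/2$ all coefficients are positive, except that of $f_{1,\mathbf 0}$, which vanishes at $D=K/2$. The uniform state has $\mathcal F=K/2$, so a minimizer is homogeneous and has no second harmonic. The Euler–Lagrange equation makes it the exponential of a first harmonic. These conditions force it to be uniform.

*Part (ii).* For $D<K/2$, a small $\cos\Phi$ perturbation lowers $\mathcal F$, so no minimizer is uniform. We use two-point rearrangement [16].

Let $\Phi\mapsto\Phi^*$ be a reflection of the circle, and $\mathbb H$ an open half-circle bounded by its axis. For $\Phi\in\mathbb H$, put $d(\mathbf X,\Phi)=f(\mathbf X,\Phi)-f(\mathbf X,\Phi^*)$. Equation (12) gives $\mathcal V(\mathbf X,\Phi^*)-\mathcal V(\mathbf X,\Phi)=\mathcal Ad$, where

$$
\mathcal Ad=\frac{K}{2\pi R_0^2}\int_{\mathbb H}d\Phi'\int_{s(\Phi-\Phi')<|\mathbf Y|<s(\Phi^*-\Phi')}d^2Y\;d(\mathbf X+\mathbf Y,\Phi').
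$$

The kernel of $\mathcal A$ is symmetric and nonnegative. For each $(\mathbf X,\Phi)$, it is positive on a nonempty open set of points, which we call its neighbors. Splitting $f$ into even and odd parts under the reflection gives

$$
E[f]=E[f_{\rm even}]-\frac14\Big\langle\int_{\mathbb H}d\,\mathcal Ad\Big\rangle_{\mathbf X}.
$$

Take a minimizer, and swap its values at $\Phi$ and $\Phi^*$ wherever $d<0$. This preserves the entropy and $f_{\rm even}$, and replaces $d$ by $|d|$. It cannot raise $E$, so the new density $\tilde f$ is also a minimizer. Hence

$$
D\ln\frac{\tilde f(\mathbf X,\Phi)}{\tilde f(\mathbf X,\Phi^*)}=\mathcal A|d| .
$$

If $d$ vanishes at a point, it thus vanishes at all its neighbors. It then vanishes at their neighbors, which by symmetry include an open set around the original point. The zero set of $d$ is therefore both open and closed. By connectedness, either $d\equiv0$ or $d$ has one strict sign everywhere.

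Let $\mathbf P=\langle\int f\hat e\,d\Phi\rangle_{\mathbf X}$, and let $\hat h$ point to the middle of $\mathbb H$. Since $\mathbf P\cdot\hat h=\langle\int_{\mathbb H}d\;\hat e\cdot\hat h\rangle_{\mathbf X}$, the sign of $d$ is that of $\mathbf P\cdot\hat h$.

If $\mathbf P$ vanished, $f$ would be invariant under all reflections, hence uniform. So $\sigma=|\mathbf P|>0$. Applying the sign rule to the reflection that exchanges any two angles proves the stated monotonicity, with $\Phi_0$ the direction of $\mathbf P$.

As $D\uparrow K/2$, weak limits of minimizers are minimizers at $D=K/2$. Part (i) then gives $\sigma\to0$.

*The bound.* With $\Phi$ and $\Phi'$ drawn independently at $\mathbf X$ and $\mathbf X+\mathbf Y$,

$$
E=\frac{K}{4\pi R_0^2}\Big\langle\int d^2Y\,\mathrm{Prob}\big[s(\Phi-\Phi')>|\mathbf Y|\big]\Big\rangle_{\mathbf X}.
$$

Among arcs of a given length, the one centered at $\Phi_0$ has the largest probability. Replacing $\Phi'$ by $\Phi_0$ can therefore only lower this expression. Since the entropy term is nonnegative, $\mathcal F\ge E\ge K(1-\sigma)/2$.

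On the other hand, the uniform density on $[-\ell,\ell]$ has $\mathcal F\le D\ln(\pi/\ell)+K\ell^2/6$. Taking $\ell^2=3D/K$ and using $e\pi^2/3<9$ gives Eq. (15). ∎

## Appendix D: Proof of Theorem 2

### 1. Averaging

We use the standard corrector method [17]. For $\mathbf b\in\mathbb R^{2N}$, consider the operator

$$
\mathcal L_{\mathbf b}=D_0\nabla^2+(\mathbf b-\nabla U)\cdot\nabla
$$

on the torus of all positions. It is uniformly elliptic with bounded drift, so it has a unique invariant probability density $p_{\mathbf b}$. Denote averages in $p_{\mathbf b}$ by $\langle\cdot\rangle_{\mathbf b}$, and put $\mathbf V(\mathbf b)=\mathbf b-\langle\nabla U\rangle_{\mathbf b}$.

The equation $\mathcal L_{\mathbf b}\mathbf Z_{\mathbf b}=\mathbf V(\mathbf b)-\mathbf b+\nabla U$ has a periodic solution of zero spatial mean. This solution lies in $W^{2,p}$ for all finite $p$, and so has a bounded gradient. Both $\mathbf Z_{\mathbf b}$ and $\mathbf V$ depend smoothly on $\mathbf b$.

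Set $\mathbf b=(v_0\hat e(\theta_i))_i$. Itô's formula, in Krylov's form for $W^{2,p}$ functions [18], gives

$$
d(\mathbf x+\mathbf Z_{\mathbf b})=\mathbf V(\mathbf b)\,dt+O(\omega_r)\,dt+d\mathbf M,
$$

where $\mathbf M$ is a martingale with quadratic variation $O(t)$. By Doob's inequality,

$$
\sup_{t\le S/\omega_r}\frac1{R_0}\Big|\mathbf x(t)-\mathbf x(0)-\int_0^t\mathbf V\,dt\Big|=O(\omega_r^{1/2})
$$

in $L^2$. The torque is locally Lipschitz away from $\mathbf x_i=0$ and $|\theta_{i,T}-\theta_i|=\pi$. Gronwall's lemma then shows that $(\mathbf x_i/R_0,\theta_i)$ converges in probability, uniformly for $\omega_rt\le S$, to the solution of the averaged equations

$$
\dot{\mathbf x}_i=\mathbf V_i(\mathbf b),\qquad \dot\theta_i=\omega_r(\theta_{i,T}-\theta_i)+\sqrt{2D_r}\,\xi_i . \tag{D1}
$$

This holds as long as that solution stays in a compact set avoiding the two singularities. No particle is absorbed there, since $a/R_0\to0$. In the variables $\mathbf x/R_0$ and $\omega_rt$, Eq. (D1) does not depend on $\omega_r$.

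### 2. Linear response

Let $\Pi$ project onto uniform translations of all particles. Translation invariance gives $\mathbf V(\mathbf b)=\Pi\mathbf b+\mathbf V(\mathbf b-\Pi\mathbf b)$, and $\mathbf V(0)=0$. The synchronized motion therefore solves Eq. (D1). Along it, the Jacobian of $\mathbf V$ equals its value $\mathsf M$ at $\mathbf b=0$, where $p_0\propto e^{-U/D_0}$.

The symmetries of the square make each $2\times2$ block of $\mathsf M$ a multiple of the identity. Permutation symmetry then gives $\mathsf M=\Pi+\gamma(1-\Pi)$, which defines $\gamma$.

To bound $\gamma$, take $\mathbf w\in\mathbb R^{2N}$ and a periodic solution $\zeta$ of $\mathcal L_0\zeta=\mathbf w\cdot\nabla U$. From $\langle\mathcal L_{\mathbf b}\zeta\rangle_{\mathbf b}=0$ we get

$$
\mathbf w\cdot\mathbf V(\mathbf b)=\mathbf b\cdot\langle\mathbf w+\nabla\zeta\rangle_{\mathbf b}.
$$

The equation for $\zeta$ says that $p_0(\mathbf w+\nabla\zeta)$ is divergence-free, so $\langle(\mathbf w+\nabla\zeta)\cdot\nabla\zeta\rangle_0=0$. Hence

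$$
\mathbf w\cdot\mathsf M\mathbf w=\langle|\mathbf w+\nabla\zeta|^2\rangle_0=|\mathbf w|^2-\langle|\nabla\zeta|^2\rangle_0 .
$$

The gradient of a periodic function cannot be a nonzero constant, so $\gamma>0$.

The potential $U$ is translation invariant and not constant. Some $\mathbf w$ with $\Pi\mathbf w=0$ therefore has $\mathbf w\cdot\nabla U\not\equiv0$. For this vector $\nabla\zeta\not\equiv0$, so $\gamma<1$.

### 3. Stability

By reflection symmetry, take $\chi=1$. Let $x_\perp$, $x_\parallel$ and $\vartheta$ be the radial, tangential and heading perturbations. On an eigenspace of $\mathsf M$ with eigenvalue $\mu\in\{1,\gamma\}$, Eq. (D1) linearizes to

$$
\dot x_\perp=\nu x_\parallel-\mu v_0\vartheta,\qquad \dot x_\parallel=-\nu x_\perp,\qquad \dot\vartheta=\omega_r\Big(\frac{x_\parallel}{R_0}-\vartheta\Big).
$$

The characteristic polynomial is $\lambda^3+\omega_r\lambda^2+\nu^2\lambda+(1-\mu)\omega_r\nu^2$.

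For $\mu=1$ it has two stable roots and a simple zero, which corresponds to the global phase. For $\mu=\gamma$, the Routh–Hurwitz condition is exactly $0<1-\gamma<1$.

All Floquet multipliers except the trivial one thus lie inside the unit circle, and the orbit is exponentially stable. The averaging result gives the double limit. ∎

## Appendix E: Proof of Theorem 3

### 1. Mean force

Normalize the invariant density to unit mean. It solves

$$
(D_0\nabla^2-\mathbf b\cdot\nabla)p=-\epsilon\nabla\cdot(p\nabla U).
$$

On zero-mean functions, the operator on the left has an inverse from $H^{-1}$ to $H^1$ that is bounded uniformly in $\mathbf b$. Thus $p=1+\epsilon p_1+O(\epsilon^2)$ in $L^2$. With $\mathbf g_{ij}=\mathbf b_i-\mathbf b_j$,

$$
p_1=-\sum_{i<j}\sum_{\mathbf k\ne0}\frac{2k^2u_{\mathbf k}\,e^{i\mathbf k\cdot(\mathbf r_i-\mathbf r_j)}}{2D_0k^2+i\mathbf k\cdot\mathbf g_{ij}} .
$$

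Modes belonging to different pairs are orthogonal. Averaging $-\epsilon\nabla_iU$ therefore gives

$$
\mathbf V_i=\mathbf b_i-\epsilon^2\sum_{j\ne i}\nabla\mathcal W(\mathbf g_{ij})+O(\epsilon^3),\qquad
\mathcal W(\mathbf g)=\sum_{\mathbf k\ne0}k^2u_{\mathbf k}^2\ln\Big[1+\frac{(\mathbf k\cdot\mathbf g)^2}{4D_0^2k^4}\Big]. \tag{E1}
$$

### 2. Phase dynamics

Each particle in Eq. (D1) obeys the equations of App. A, with a force $O(\epsilon^2)$ and rotational noise only.

Divide the time into $O(\epsilon^{-2})$ intervals of length $1/\omega_r$. In each interval, the integrated noise exceeds $\epsilon^{4/5}$ with a probability exponentially small in $\epsilon^{-2/5}$. The orbit is exponentially stable. With probability tending to one, $\delta_i$ and $|\mathbf x_i|/R_0-1$ therefore remain $O(\epsilon^{4/5})$ throughout.

On this event, the solution avoids the singularities of App. D, and $\Theta_i-\theta_i\to0$. The cubic term in Eq. (A1) is $O(\omega_r\epsilon^{12/5})$, which is negligible on the time scale $t'$.

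For $\Phi_i=\Theta_i-\chi_i\nu t$, Eqs. (A1) and (E1) now give

$$
d\Phi_i=\big[-\partial_{\Phi_i}\tilde H(\Phi,\nu t)+o(1)\big]dt'+\sqrt{2T}\,dW_i,
$$

$$
\tilde H(\Phi,\alpha)=\frac1{v_0^2}\sum_{i<j}\mathcal W\big(v_0\hat e(\Phi_i+\chi_i\alpha)-v_0\hat e(\Phi_j+\chi_j\alpha)\big).
$$

Put $H=\langle\tilde H\rangle_\alpha$, and write $\tilde H-H=\partial_\alpha\Gamma$ with $\Gamma$ smooth and periodic. By Itô's formula, the change of variables $\Phi\mapsto\Phi+\epsilon^2(\omega_r/\nu)\nabla_\Phi\Gamma$ cancels the oscillating drift, with errors $O(\epsilon^2)$. Gronwall's lemma yields Eq. (18).

For equal chiralities, $\mathbf g$ rotates uniformly and $|\mathbf g|^2=2v_0^2(1-\cos\Delta)$. This gives Eq. (19), which increases strictly with $|\Delta|$ on $[0,\pi]$.

Every pair of opposite chirality contributes the same function of $\Phi_i+\Phi_j$. All pair terms can thus be minimized at once, by giving each chirality a single phase. Every ground state must then minimize each term, and so has $\sigma=1$.

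### 3. Ordering

For (i), write $h(\Delta)=-\varphi(\cos\Delta)$. We use Theorem 4 of Criscitiello, Rebjock, McRae and Boumal [19]. It assumes that $\varphi$ is real-analytic, with $\varphi'>0$ and $\varphi''\ge0$ on $[-1,1]$, and that $\varphi'(z)=\sum_na_nz^n$ there, with $a_0>a_1\ge a_2\ge\cdots$. It concludes that gradient ascent of $\sum_{i<j}\varphi(\cos(\Phi_i-\Phi_j))$ synchronizes from almost every initial state.

Here $\varphi'$ is a positive mixture of the functions

$$
\frac{A}{1+A-Az}=\sum_{n\ge0}\Big(\frac A{1+A}\Big)^{n+1}z^n .
$$

The parameter $A$ is bounded, and the total weight $v_0^{-2}\sum k^2u_{\mathbf k}^2$ is finite and nonzero. All the hypotheses hold.

For (ii), define $\varrho\in[0,1)$ by $A=2\varrho/(1-\varrho)^2$. Then $1+A(1-\cos\Delta)=|1-\varrho e^{i\Delta}|^2/(1-\varrho)^2$, so

$$
h(\Delta)=\text{const}-\sum_{m\ge1}\frac{\kappa_m}{m}\cos m\Delta,\qquad \kappa_m=\frac2{v_0^2}\sum_{\mathbf k\ne0}k^2u_{\mathbf k}^2\,\langle\varrho^m\rangle_\alpha .
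$$

The coefficients $\kappa_m$ decrease strictly with $m$.

The stationary law of Eq. (18) is proportional to $e^{-H/T}$. By Sanov's theorem and Varadhan's lemma [20], its empirical measure concentrates on the minimizers of

$$
\frac TN\int f\ln(2\pi f)\,d\Phi-\frac12\sum_{m\ge1}\frac{\kappa_m}{m}|f_m|^2 .
$$

The argument leading to Eq. (C1) applies with $D$ replaced by $T/N$ and $KB_m$ by $\kappa_m$. It shows that the only minimizer is uniform when $T\ge N\kappa_1/2$.

For $T<N\kappa_1/2$, the uniform state is not a minimizer. The rearrangement argument of App. C applies with the positive kernel $h(\Phi^*-\Phi')-h(\Phi-\Phi')$, and gives $f_1\ne0$ for every minimizer. The minimizers form a compact set, so $|f_1|$ has a positive lower bound on it. ∎

## References

[1] T. Vicsek, A. Czirók, E. Ben-Jacob, I. Cohen and O. Shochet, Phys. Rev. Lett. **75**, 1226 (1995).

[2] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

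[3] P. Baconnier *et al.*, Rev. Mod. Phys. **97**, 015007 (2025).

[4] K.-D. Nguyen Thu Lam, M. Schindler and O. Dauchot, *Self-propelled hard disks: implicit alignment and transition to collective motion*, arXiv:1502.07612.

[5] M. Musacchio *et al.*, *Flocking as a second-order phase transition in self-aligning active crystals*, arXiv:2506.12967.

[6] S. Das *et al.*, *Flocking by turning away*, arXiv:2401.17153.

[7] A. Pikovsky, *Transition to synchrony in chiral active particles*, arXiv:2011.11322.

[8] M. Casiulis, D. Hexner and D. Levine, Phys. Rev. E **104**, 064614 (2021).

[9] M. Casiulis and D. Levine, *Emergent synchronization and flocking in purely repulsive self-navigating particles*, arXiv:2202.09440.

[10] T. Niedermayer, B. Eckhardt and P. Lenz, Chaos **18**, 037128 (2008).

[11] J. Bialké, H. Löwen and T. Speck, EPL **103**, 30008 (2013).

[12] T. M. Squires and J. F. Brady, Phys. Fluids **17**, 073101 (2005).

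[13] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[14] K. Mun and M. Rosenzweig, *Phase transitions in Doi–Onsager, noisy transformer, and other multimodal models*, arXiv:2604.16288.

[15] P. L. Duren, *Univalent Functions* (Springer, 1983), Ch. 5.

[16] A. Baernstein II and B. A. Taylor, Duke Math. J. **43**, 245 (1976).

[17] G. A. Pavliotis and A. M. Stuart, *Multiscale Methods: Averaging and Homogenization* (Springer, 2008).

[18] N. V. Krylov, *Controlled Diffusion Processes* (Springer, 1980), Ch. 2.

[19] C. Criscitiello, Q. Rebjock, A. D. McRae and N. Boumal, *Synchronization on circles and spheres with nonlinear interactions*, arXiv:2405.18273.

[20] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).
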